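\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hG}{\widehat G}
\newcommand{\hT}{\widehat T}
\newcommand{\htwo}{{\mathcal H_2}}
\newcommand{\hinf}{{\mathcal H_\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Range}

\title{Optimal model reduction of port-Hamiltonian systems\\ for arbitrary passive interconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

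\begin{abstract}
Port-Hamiltonian models are reduced so that they can be interconnected with other systems. However, a small $\htwo$ or $\hinf$ error in a component does not make the interconnection accurate. In this paper, we characterize the reduced models that minimize the worst relative error over all passive networks. The optimal error at order $r$ is given exactly by a rank condition on two Hamiltonians of the original system, and an optimal model is constructed from these Hamiltonians. On a logarithmic scale, this error lies between $h_{r+1}$ and $\sum_{i>r}h_i$, where $h_i=\log\frac{1+\pi_i}{1-\pi_i}$ and the $\pi_i$ are the positive-real characteristic values. The resulting network error bounds depend neither on the topology nor on the number of reduced components. They require no feedthrough or strict passivity, and they extend, uniformly in time, to nonlinear incrementally passive environments. Structure-preserving tangential interpolation comes within a factor two of the optimum, at the cost of one additional state per interpolation condition. For a system with $m$ ports, semidefinite programming achieves the same factor with $2mr$ states.
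\end{abstract}

\section{Introduction}

Port-Hamiltonian modeling describes a physical system as a collection of components that exchange power through ports \cite{vdSJ}. A power-conserving interconnection of passive components is passive, so the components can be modeled separately and assembled afterwards. Components that come from discretized partial differential equations usually have to be reduced first. Gugercin, Polyuga, Beattie and van der Schaft \cite{GPBS} showed how to do this by tangential interpolation without losing the structure. They also posed the problem of finding the best port-Hamiltonian approximation of a given order, with the error measured in the $\htwo$ norm.

Preserving the structure guarantees that the assembled model is passive, but it does not guarantee accuracy. A single inductor can turn an arbitrarily small relative $\htwo$ error into one exceeding $100\%$ (Section~\ref{sec:ex}). A reduced component meant for reuse should therefore be judged by its error after interconnection.

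Existing error bounds do not give a guarantee that is uniform over passive interconnections. Positive-real balanced truncation \cite{DP} satisfies a bound in the gap metric \cite{GO13}; an earlier $\hinf$ bound was refuted in \cite{GO11}. The relative bound of Green \cite{Green} concerns a spectral factor. The bounds in \cite{BMS,BU}, which also show the importance of the choice of Hamiltonian, concern coprime factors or the $\htwo$ error of the isolated system. For coupled systems, the methods of \cite{RS,JBFW,Zhang} relate component errors to the global error, using knowledge of the particular interconnection.

Our goal is a theory of optimal structure-preserving reduction in which the environment is an arbitrary passive network. We show that the worst relative $\hinf$ error caused by replacing $G$ with $\hG$ is exactly $e^{d(G,\hG)}-1$, where $d$ is a hyperbolic distance between frequency responses. The worst relative $\htwo$ error equals $d/\sqrt2$ to first order. If many components are replaced, only the largest of their distances enters the bound. The quantity to be determined is thus
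\begin{equation}\label{Er}
E_r(G)=\inf\{d(G,\hG):\ \hG\text{ port-Hamiltonian of order at most }r\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that $E_r(G)\le\delta$ if and only if $G$ has two Hamiltonians $X$ and $Y$ such that $Y-\tanh^2(\delta/2)X$ is positive semidefinite of rank at most $r$. From it we derive the a priori bounds
\[
h_{r+1}\ \le\ E_r(G)\ \le\ \sum_{i>r}h_i .
\]
Positive-real balanced truncation achieves twice the upper bound. To our knowledge, these are the first a priori bounds for general passive systems that hold uniformly over passive interconnections.

Several of our tools are classical. The hyperbolic distance and its contraction under passive embedding belong to the circuit theory described by Helton \cite{Helton}; see also \cite{KS}. Theorem~\ref{thm:net} is a version of that principle. The form of our results is modeled on the additive $\hinf$ theory of Enns \cite{Enns}, Glover \cite{Glover}, and Kavrano\u{g}lu and Bettayeb \cite{KB}, and our construction is a relative of their all-pass embeddings. The convex relaxation adapts an idea of Sou, Megretski and Daniel \cite{SMD}.

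Section~\ref{sec:ph} reviews port-Hamiltonian systems and their projections. Section~\ref{sec:err} identifies the error under interconnection. Optimal reduction is treated in Section~\ref{sec:opt} and interpolatory reduction in Section~\ref{sec:int}. Examples follow in Section~\ref{sec:ex}.

\section{Linear port-Hamiltonian systems}\label{sec:ph}

For a square matrix $Z$ we write $\re Z=(Z+Z^*)/2$, and we call $Z$ \emph{accretive} if $\re Z\succeq0$. A real rational matrix is \emph{positive real} if it is analytic and accretive for $\re s>0$. We call it \emph{passive} if it is also proper. Its \emph{order} is its McMillan degree. Real quadratic forms are extended to complex vectors as Hermitian forms, and a subscript $\IC$ denotes the complexification of a subspace.

\subsection{Hamiltonians and characteristic values}

Consider a real system with $n$ states and $m$ ports,
\begin{equation}\label{sys}
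\dot x=Ax+Bu,\qquad y=Cx+Du,\qquad G(s)=D+C(sI-A)^{-1}B .
\end{equation}
Let $\cS\subset\IR^{2n+2m}$ be the subspace of vectors $\xi=(x,\dot x,u,y)$ that satisfy \eqref{sys}, with $\dot x$ regarded as a coordinate. For real symmetric $X$ define
\[
\cW_X(\xi)=2u^Ty-2x^TX\dot x,\qquad \cK(\cS)=\{X:\ \cW_X\ge0\text{ on }\cS\}.
\]
Thus $\cK(\cS)$ is the solution set of the Kalman--Yakubovich--Popov inequality. A positive definite $Q\in\cK(\cS)$ is called a \emph{Hamiltonian}. It exhibits \eqref{sys} as a port-Hamiltonian system with energy $\frac12x^TQx$. For $D=0$ this means that $A=(J-R)Q$ and $C=B^TQ$, with $J=-J^T$ and $R=R^T\succeq0$.

We use two classical facts.
\begin{description}
\item[(F1)] \cite{Yak} Let $(A,B)$ be controllable. Let $q(x,u)$ be a real quadratic form that is nonnegative at $((i\omega I-A)^{-1}Bu,u)$ for all $u\in\IC^m$ and all but finitely many $\omega\in\IR$. Then there is a real symmetric $P$ with $q(x,u)\ge2x^TP(Ax+Bu)$ for all real $x,u$.
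\item[(F2)] \cite{Willems} For a minimal realization of a passive $G$, the set $\cK(\cS)$ has a least element $X_-\succ0$ and a greatest element $X_+$. Taking extrema over all $\tau$ and all trajectories,
\[
x^TX_-x=\sup_{x(0)=x}\Big(-2\int_0^\tau u^Ty\,dt\Big),\qquad
x^TX_+x=\inf_{x(0)=0,\ x(\tau)=x}2\int_0^\tau u^Ty\,dt .
\]
\end{description}
In particular, every passive transfer function has a minimal realization that is port-Hamiltonian. The \emph{positive-real characteristic values} $1\ge\pi_1\ge\dots\ge\pi_n>0$ are the square roots of the eigenvalues of $X_+^{-1}X_-$. We put
\[
h_i=\log\frac{1+\pi_i}{1-\pi_i}\in(0,\infty].
\]
The symbol $\sum'_{i>r}h_i$ denotes the sum of the \emph{distinct} values among $h_{r+1},\dots,h_n$.

We also need realizations that may contain algebraic constraints. An \emph{implicit realization} of order $n$ of a rational matrix $F$ is a subspace $\cS\subset\IR^{2n+2m}$ of dimension $n+m$ with the following property. For all but finitely many $\omega$ and every $u\in\IC^m$, some $x\in\IC^n$ satisfies $(x,i\omega x,u,F(i\omega)u)\in\cS_\IC$. This notion includes \eqref{sys}, and $\cK(\cS)$ is defined as before.

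\subsection{Interpolatory projections}

Let $Q$ be a Hamiltonian of \eqref{sys}, and let the columns of $V$ be a basis of $\cV\subset\IR^n$. Following \cite{GPBS}, put $W=QV(V^TQV)^{-1}$ and
\begin{equation}\label{proj}
G_{\cV}(s)=D+CV(sI-W^TAV)^{-1}W^TB .
\end{equation}
This realization has the Hamiltonian $V^TQV$. If $\re s_j>0$ and $(s_jI-A)^{-1}B\mathsf b_j\in\cV_\IC$, then \cite{GPBS}
\begin{equation}\label{interp}
G_\cV(s_j)\mathsf b_j=G(s_j)\mathsf b_j .
\end{equation}
\emph{Positive-real balanced truncation} is the following special case. In coordinates with $X_-=X_+^{-1}=\operatorname{diag}(\pi_i)$, take $Q=X_-$ and let $\cV$ be spanned by the first $r$ coordinate vectors.

\section{Errors under passive interconnection}\label{sec:err}

Whenever a number $\delta\in[0,\infty)$ is given, we write
\[
c=\cosh\tfrac\delta2,\qquad \sigma=\sinh\tfrac\delta2,\qquad \rho=\tanh\tfrac\delta2,
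\qquad\text{so that}\quad \delta=\log\tfrac{1+\rho}{1-\rho}.
\]

\subsection{The hyperbolic distance}

The \emph{power pairing} of port variables $a=(u,y)$ and $b=(v,w)$ is $\ip ab=u^*w+y^*v$. For accretive $Z,Z'\in\IC^{m\times m}$, let $d(Z,Z')$ be the least $\delta$ such that
\begin{equation}\label{angle}
|\ip ab|^2\le c^2\ip aa\ip bb\qquad\text{for all } a=(u,Zu),\ b=(v,Z'v).
\end{equation}
If there is no such $\delta$, put $d(Z,Z')=\infty$. Since $a$ and $b$ can be scaled independently, \eqref{angle} is equivalent to
\begin{equation}\label{q}
q(a,b):=c^2\ip aa-2\re\ip ab+\ip bb=\sigma^2\ip aa+\ip{a-b}{a-b}\ \ge0
\end{equation}
for all such $a,b$. For rational matrices that are accretive on the imaginary axis, define
\[
d(F,F')=\sup_\omega d(F(i\omega),F'(i\omega)),
\]
with poles excluded. By continuity in \eqref{angle}, omitting finitely many further frequencies does not change the supremum.

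\begin{lem}\label{lem:d}
The function $d$ is symmetric and satisfies the triangle inequality. If $d(Z,Z')\le\delta$, then
\begin{equation}\label{rel}
\|Z-Z'\|\le(e^\delta-1)\,\|\re Z\|
\end{equation}
in both the spectral and the Frobenius norm. If $H=\re Z$ and $H'=\re Z'$ are positive definite, then
\begin{equation}\label{formula}
2\sinh\tfrac12d(Z,Z')=\|H'^{-1/2}(Z-Z')H^{-1/2}\|_2 .
\end{equation}
In general, $d(Z+\varepsilon I,Z'+\varepsilon I)$ is at most $d(Z,Z')$ and tends to it as $\varepsilon\downarrow0$.
\end{lem}
\begin{pf}
Symmetry is clear. Adding $\varepsilon I$ to both matrices adds $2\varepsilon u^*v$, $2\varepsilon|u|^2$ and $2\varepsilon|v|^2$ to the three pairings in \eqref{angle}. By the Cauchy--Schwarz inequality this preserves \eqref{angle}. Since \eqref{angle} also passes to limits, the last assertion follows. We may therefore assume that all Hermitian parts are positive definite.

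For three matrices $Z_j$ with $H_j=\re Z_j$, put
\[
\mathsf C_{jk}=\tfrac12H_k^{-1/2}(Z_j+Z_k^*)H_j^{-1/2},\qquad
\mathsf S_{jk}=\tfrac12H_k^{-1/2}(Z_j-Z_k)H_j^{-1/2}.
\]
Expanding $Z_j+Z_2^*=(Z_j-Z_2)+2H_2$ gives
\[
\mathsf C_{32}^*\mathsf C_{12}-\mathsf S_{32}^*\mathsf S_{12}=\mathsf C_{13}.
\]
For $Z_3=Z_1$ the right side is $I$, so $\|\mathsf C_{12}\|_2^2=1+\|\mathsf S_{12}\|_2^2$. By definition, $\cosh\frac12d(Z_j,Z_k)=\|\mathsf C_{jk}\|_2$, and \eqref{formula} follows. For general $Z_3$, taking norms and using the addition formula for $\cosh$ gives the triangle inequality.

Taking $v=u$ in \eqref{angle} gives $u^*Hu+u^*H'u\le2c\,(u^*Hu)^{1/2}(u^*H'u)^{1/2}$, and hence $H'\preceq e^\delta H$. By \eqref{formula}, $Z-Z'=H^{1/2}\Delta H^{1/2}$ with $\|\Delta\|_2\le2\sigma e^{\delta/2}=e^\delta-1$. H\"older's inequality for Schatten norms now gives \eqref{rel}.
\end{pf}

\subsection{Linear networks}

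A \emph{network} consists of passive components $G_1,\dots,G_N$, with $m_1,\dots,m_N$ ports, and a Dirac structure $\mathcal D$ that connects them to $m_0$ external ports \cite{vdSJ}. Here $\mathcal D$ is a real subspace of dimension $m_0+\dots+m_N$, consisting of tuples $(a_0,\dots,a_N)$ of port variables, such that
\begin{equation}\label{tellegen}
\ip{a_0}{b_0}=\sum_{j=1}^N\ip{a_j}{b_j}\qquad\text{for all }(a_j),(b_j)\in\mathcal D_\IC .
\end{equation}
This covers Kirchhoff constraints, transformers, gyrators and negative feedback. The \emph{external behavior} at $s$ is the set of all $a_0$ that extend to an element of $\mathcal D_\IC$ with each $a_j$ in the graph of $G_j(s)$. The network \emph{has transfer function} $T$ if this set is the graph of $T(s)$ for all but finitely many $s$. By \eqref{tellegen}, $T$ is then positive real.

\begin{thm}\label{thm:net}
Let a network have transfer function $T$. Replace each $G_j$ by a passive $\hG_j$, and suppose that $\delta=\max_jd(G_j,\hG_j)$ is finite. Then the new network has a transfer function $\hT$, and $d(T,\hT)\le\delta$. Moreover,
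\begin{equation}\label{netbound}
\|T-\hT\|_\hinf\le(e^\delta-1)\|T\|_\hinf,\qquad
\|T-\hT\|_\htwo\le\frac{e^\delta-1}{\sqrt2}\,\|T\|_\htwo,
\end{equation}
whenever the respective right side is finite.
\end{thm}
\begin{pf}
Fix $s=i\omega$ outside a finite set. Let $(a_j)$ and $(b_j)$ solve the original and the new network equations. By \eqref{tellegen} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\ip{a_0}{b_0}|\le c\sum_{j\ge1}\ip{a_j}{a_j}^{1/2}\ip{b_j}{b_j}^{1/2}
\le c\,\ip{a_0}{a_0}^{1/2}\ip{b_0}{b_0}^{1/2}.
\end{equation}

We check that the new external behavior is a graph. Write $b_j=(v_j,w_j)$, $p=v_0+w_0$ and $g=(v_j-w_j)_{j\ge1}$. By \eqref{tellegen}, $\mathcal D$ is the graph of an orthogonal map from $(p,g)$ to $(v_0-w_0,(v_j+w_j)_{j\ge1})$. Each component maps $v_j+w_j$ contractively to $v_j-w_j$. The network equations therefore reduce to $g=C_1p+C_2g$, where $[C_1\ C_2]$ is a contraction. If $f^*C_2=f^*$, then $f^*C_1=0$. Hence these equations are solvable for every $p$, and the external behavior has dimension at least $m_0$. If it contains $b_0=(0,w_0)$, then \eqref{cs} gives $u_0^*w_0=0$ for every $u_0$, so $w_0=0$. It is thus the graph of a matrix $\hT(i\omega)$. Elimination over $\IR(s)$ shows that $\hT$ is real rational and is the transfer function of the new network.

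Now \eqref{cs} gives $d(T,\hT)\le\delta$, and \eqref{netbound} follows from \eqref{rel}. For the second bound we use $\int\operatorname{tr}(T(i\omega)^2)\,d\omega=0$ for $T\in\htwo$, which gives $\int\|\re T\|_F^2\,d\omega=\frac12\int\|T\|_F^2\,d\omega$.
\end{pf}

The next result shows that $d$ is the right measure of error for every pair of systems.

\begin{thm}\label{thm:conv}
Let $G$ and $\hG$ be passive, and put $d=d(G,\hG)$. Consider all networks that have $G$ as one component and a nonzero transfer function $T\in\htwo$, and that have a transfer function $\hT$ once this component is replaced by $\hG$. Over these networks,
\[
\sup\frac{\|T-\hT\|_\hinf}{\|T\|_\hinf}=e^d-1,\qquad
\frac{e^d-1}{\sqrt{e^d+1}}\le\sup\frac{\|T-\hT\|_\htwo}{\|T\|_\htwo}\le\frac{e^d-1}{\sqrt2}.
\]
If $d=\infty$, both suprema are infinite.
\end{thm}
\begin{pf}
Only the lower bounds remain to be proved. Let $0<d'<d$. The set of frequencies at which the distance exceeds $d'$ is nonempty, open and symmetric. By Lemma~\ref{lem:d}, there are $\omega_0>0$ and $\varepsilon>0$ such that $Z=G(i\omega_0)+\varepsilon I$ and $Z'=\hG(i\omega_0)+\varepsilon I$ have a finite distance $\gamma>d'$. Choose nonzero $a=(u,y)$ and $b=(v,w)$ in their graphs that attain equality in \eqref{angle}. Scale them so that
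\[
\ip aa=2,\qquad\ip bb=2e^\gamma,\qquad\ip ab=1+e^\gamma .
\]
For $(p_1,p_2)$ equal to $(1,e^\gamma)$ or to $(e^\gamma,1)$, the matrices
\[
\Phi=\begin{bmatrix}1&p_1\\y&w\end{bmatrix},\qquad
\Psi=\begin{bmatrix}1&p_2\\-u&-v\end{bmatrix}
\]
satisfy $\Phi^*\Psi+\Psi^*\Phi=0$. Since $y\ne0$, at least one of the two choices gives $\Phi$ rank two. For that choice there is a skew-Hermitian $M_0$ with $M_0\Phi=\Psi$. Write $M_0=J_0+i(N_+-N_-)$, with $J_0$ real skew-symmetric and $N_\pm$ real positive semidefinite. The lossless system
\[
M(s)=J_0+\frac{3\omega_0s}{s^2+4\omega_0^2}N_++\frac{\omega_0}{s}N_-
\]
satisfies $M(i\omega_0)=M_0$.

Connect $M$ to $G+\varepsilon I$ through $(y_0,-u)=M(s)(u_0,y)$, and call the resulting scalar transfer function $f$. Define $\hat f$ in the same way from $\hG+\varepsilon I$. Both loops are uniquely solvable at $i\omega_0$, because $\re Z$ and $\re Z'$ are positive definite. Hence $f(i\omega_0)=1$ and $\hat f(i\omega_0)=p_2/p_1$. After inverting both functions with a gyrator if necessary, we have $\hat f(i\omega_0)=e^{-\gamma}$.

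Finally, attach two resistors and a resonant circuit to obtain
\[
T(s)=\frac1{g(s)+\kappa(s+\omega_0^2/s)},\qquad g=\nu+\frac{f}{1+\nu f},\qquad\nu,\kappa>0,
\]
and likewise $\hT$ and $\hat g$. On the imaginary axis, $\re g\ge\nu$ and $|g|\le\nu+1/\nu$, and the same holds for $\hat g$. For $\omega>0$ put $t=\kappa(\omega-\omega_0^2/\omega)$. As $\kappa\to\infty$, $T(i\omega)$ tends to $(g(i\omega_0)+it)^{-1}$ uniformly in $t$, and it is bounded by a fixed multiple of $(1+|t|)^{-1}$. The same holds for $\hT$ with $\hat g$. Also $\kappa\,d\omega/dt$ is at most $1$ and tends to $\frac12$.

Let $\kappa\to\infty$ and then $\nu\to0$. The two relative errors tend to those of $(e^{-\gamma}+it)^{-1}$ as an approximation of $(1+it)^{-1}$, in $L^\infty(\IR)$ and in $L^2(\IR)$. These equal $e^\gamma-1$ and $(e^\gamma-1)/\sqrt{e^\gamma+1}$. Both increase with $\gamma$, and $d'<d$ was arbitrary.
\end{pf}

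\begin{rem}\rm
Theorem~\ref{thm:net} allows hierarchical reduction. One may reduce components, assemble them into subnetworks with proper transfer functions, reduce again, and continue along a tree. The final distance is at most the largest sum of local distances along a path from a leaf to the root. No matrix equation for the full network has to be solved.
\end{rem}

\subsection{Nonlinear environments}

A bound on $d$ has a consequence in state space, which is also half of our main result.

\begin{lem}\label{lem:nec}
Let $F$ be proper, real rational and accretive on the imaginary axis, with a minimal state-space realization $\cS$. It need not be stable. Let $\hG$ be passive of order $k$, and let $d(F,\hG)\le\delta$ with $0<\delta<\infty$. Then there are $X,Y\in\cK(\cS)$ such that $Y-\rho^2X$ is positive semidefinite of rank at most $k$.

If $F$ is passive, then all trajectories $(u,y)$ of $F$ and $(v,w)$ of $\hG$ that start from rest satisfy
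\begin{equation}\label{energy}
-\int_0^\tau(u-v)^T(y-w)\,dt\ \le\ \sigma^2\int_0^\tau u^Ty\,dt\qquad\text{for all }\tau>0 .
\end{equation}
\end{lem}
\begin{pf}
Let $z$ be the state of a minimal realization of $\hG$. The two systems together, with independent inputs $u$ and $v$, are controllable. By \eqref{q} and (F1), there is a symmetric $P$ with
\begin{equation}\label{joint}
q\big((u,y),(v,w)\big)\ge2\begin{bmatrix}x\\z\end{bmatrix}^T
\begin{bmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{bmatrix}
\begin{bmatrix}\dot x\\\dot z\end{bmatrix}\qquad\text{for all }x,u,z,v.
\end{equation}
Setting $x=0$ and $u=0$, and using (F2), shows that $P_{22}\succ0$. Put
\[
K=-P_{22}^{-1}P_{21},\qquad c^2Y=P_{11},\qquad \sigma^2X=P_{11}-K^TP_{22}K .
\]
Then $Y-\rho^2X=K^TP_{22}K/c^2$ is positive semidefinite of rank at most $k$. Setting $z=0$ and $v=0$ in \eqref{joint} gives $Y\in\cK(\cS)$. We can also rewrite \eqref{joint} as
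\[
\sigma^2\cW_X(x,\dot x,u,y)+2(u-v)^T(y-w)-2(Kx-z)^TP_{22}(K\dot x-\dot z)\ge0 .
\]
Setting $z=Kx$ and $v=u$ gives $X\in\cK(\cS)$.

If $F$ is passive, then $X\succ0$ by (F2), and so $P\succ0$. Integrating \eqref{joint} gives \eqref{energy}.
\end{pf}

Now let $u$ and $y$ collect the port variables of $N$ passive components that are initially at rest. Connect them to an environment with state $x_e$, which may be nonlinear and time-varying and may contain sources. We call the environment \emph{incrementally passive} with storage $\mathcal E$ if any two of its trajectories with the same initial state and sources satisfy
\[
\mathcal E(x_e(\tau),\hat x_e(\tau))\le-\int_0^\tau(u-\hat u)^T(y-\hat y)\,dt .
\]

\begin{thm}\label{thm:nonlin}
Let the environment be incrementally passive. Replace each $G_j$ by a passive $\hG_j$, initially at rest, with $d(G_j,\hG_j)\le\delta$. Then solutions of the original and the new interconnection, with the same sources and the same $x_e(0)$, satisfy
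\[
\mathcal E(x_e(\tau),\hat x_e(\tau))\le\sinh^2(\delta/2)\int_0^\tau u^Ty\,dt\qquad\text{for all }\tau>0 .
\]
\end{thm}
\begin{pf}
Sum \eqref{energy} over the components.
\end{pf}

\begin{rem}\rm
The integral is the energy absorbed by the original components. For example, let the environment be
\[
\dot x_e=(J_e-R_e)Q_ex_e-\phi(Q_ex_e)-B_ey,\qquad u=B_e^TQ_ex_e,
\]
with $\phi$ monotone and $\phi(0)=0$. Then $\mathcal E=\frac12\|x_e-\hat x_e\|_{Q_e}^2$, and the absorbed energy is at most $\frac12\|x_e(0)\|_{Q_e}^2$. Therefore
\[
\sup_{\tau\ge0}\|x_e(\tau)-\hat x_e(\tau)\|_{Q_e}\le\sinh(\delta/2)\,\|x_e(0)\|_{Q_e},
\]
even when the environment is lossless.
\end{rem}

\section{Optimal reduction of port-Hamiltonian systems}\label{sec:opt}

Throughout this section, $G$ is passive with a minimal realization \eqref{sys}, and $0\le r<n$.

\subsection{Characterization by two Hamiltonians}

\begin{thm}\label{thm:main}
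For $0<\delta<\infty$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a port-Hamiltonian system $\hG$ of order at most $r$ with $d(G,\hG)\le\delta$.
\item[(b)] There are Hamiltonians $X$ and $Y$ of \eqref{sys} such that $Y-\tanh^2(\delta/2)X$ is positive semidefinite of rank at most $r$.
\end{enumerate}
Given $X$ and $Y$ as in (b), Algorithm~\ref{alg} produces a system as in (a). If $E_r(G)$ is finite, then it is positive and the infimum in \eqref{Er} is attained.
\end{thm}

We state the algorithm in the generality needed later. For a vector $\eta=(z,\dot z,v,w)$, define the wave variables $\eta_\pm=(z\mp\dot z,\ v\pm w)$ and the Hermitian form
\[
[\eta,\eta']=\tfrac12(\eta_+^*\eta'_+-\eta_-^*\eta'_-)=\ip{(v,w)}{(v',w')}-z^*\dot z'-\dot z^*z' .
\]

\begin{alg}\label{alg}
{\bf Reduction from two storage matrices:}\rm
\begin{enumerate}
\item Let $\cS$ be an implicit realization of order $n$ of a proper real rational $F$. Let $X,Y\in\cK(\cS)$ be such that $Y-\rho^2X\succeq0$ has rank $k$.
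\item Factor $c^2Y-\sigma^2X=K^TK$ with $K\in\IR^{k\times n}$. For $\xi=(x,\dot x,u,y)$ put $\Gamma\xi=(Kx,K\dot x,u,y)$.
\item Find linear maps $L_X,L_Y:\cS\to\IR^{n+m}$ with $|L_X\xi|^2=2\sigma^2\cW_X(\xi)$ and $|L_Y\xi|^2=2c^2\cW_Y(\xi)$.
\item Find a real orthogonal matrix $U$ such that
\[
\begin{bmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{bmatrix}
\begin{bmatrix}(\Gamma\xi)_+\\L_X\xi\end{bmatrix}=
\begin{bmatrix}(\Gamma\xi)_-\\L_Y\xi\end{bmatrix}\qquad\text{for all }\xi\in\cS .
\]
\item Partition $U_{11}=\left[\begin{smallmatrix}A_0&B_0\\C_0&D_0\end{smallmatrix}\right]$ with $A_0\in\IR^{k\times k}$. Return $\hG=(I-S)(I+S)^{-1}$, where
\[
S(s)=D_0+C_0\Big(\frac{1+s}{1-s}I-A_0\Big)^{-1}B_0 .
\]
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:suff}
Algorithm~\ref{alg} is well defined. Its output $\hG$ is passive, has order at most $k$, and satisfies $d(F,\hG)\le\delta$.
\end{lem}
\begin{pf}
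Since $c^2-\sigma^2=1$, we have $[\Gamma\xi,\Gamma\xi]=c^2\cW_Y(\xi)-\sigma^2\cW_X(\xi)$. The two vectors in Step 4 therefore have the same norm for every $\xi\in\cS$, and $U$ exists.

Let $\cL=\{\eta:\eta_-=U_{11}\eta_+\}$, a real subspace of dimension $k+m$. For $\eta\in\cL_\IC$, the matrix $U$ maps $(\eta_+,0)$ to $(\eta_-,U_{21}\eta_+)$. Because $U$ preserves inner products,
\[
2[\eta,\eta]=|U_{21}\eta_+|^2,\qquad2[\Gamma\xi,\eta]=(L_Y\xi)^*U_{21}\eta_+ .
\]
Hence, for all $\xi\in\cS_\IC$ and $\eta\in\cL_\IC$,
\begin{equation}\label{master}
c^2\cW_Y(\xi)-2\re[\Gamma\xi,\eta]+[\eta,\eta]=\tfrac12|L_Y\xi-U_{21}\eta_+|^2\ge0 .
\end{equation}

Fix $\omega$ outside a finite set. Given $p\in\IC^m$, define $z$ and $b=(v,w)$ by
\[
(1-i\omega)z=\Big(\frac{1+i\omega}{1-i\omega}I-A_0\Big)^{-1}B_0p,\qquad v+w=p,\qquad v-w=S(i\omega)p .
\]
Then $\eta=(z,i\omega z,v,w)\in\cL_\IC$. If $K\dot x=i\omega Kx$, the state terms cancel in $[\Gamma\xi,\eta]$, as they do in $[\eta,\eta]$. With $a=(u,y)$, inequality \eqref{master} becomes
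\begin{equation}\label{freq}
c^2\cW_Y(\xi)-2\re\ip ab+\ip bb\ge0\qquad\text{for all }\xi\in\cS_\IC\text{ with }K\dot x=i\omega Kx .
\end{equation}
Every $a$ in the graph of $F(i\omega)$ comes from some $\xi\in\cS_\IC$ with $\dot x=i\omega x$. For this $\xi$ we have $\ip aa=\cW_Y(\xi)\ge0$. Thus $F(i\omega)$ is accretive and $q(a,b)\ge0$.

Suppose that $(I+S(i\omega))p=0$. Then $b=(0,p)$ and $\ip bb=0$. Scaling $p$ in $q(a,b)\ge0$ shows that $u^*p=0$ for every $u$, so $p=0$. Consequently $\hG$ is well defined, and $b$ ranges over the graph of $\hG(i\omega)$. In particular, $\cL$ is an implicit realization of $\hG$, and $d(F,\hG)\le\delta$.

Since $U_{11}$ is a contraction, $S$ is analytic and contractive for $\re s>0$. Hence $\hG$ is positive real. The two Cayley transforms preserve the McMillan degree, so the order of $\hG$ is at most $k$. Finally, \eqref{rel} gives $\|\hG(i\omega)\|_2\le e^\delta\|F(i\omega)\|_2$, so $\hG$ is proper.
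\end{pf}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Lemma~\ref{lem:nec} and (F2) show that (a) implies (b). Lemma~\ref{lem:suff} gives the converse. The set $\cK(\cS)$ is compact, and condition (b) is closed in $(X,Y,\delta)$. It fails for $\delta=0$, because $Y\succ0$ and $r<n$. This proves the last assertion.\hfill$\Box$

\subsection{A priori error bounds}

\begin{thm}\label{thm:tail}
Every passive $G$ satisfies
\[
h_{r+1}\ \le\ E_r(G)\ \le\ {\sum_{i>r}}'\,h_i .
\]
In particular, $E_r(G)$ is finite if and only if $\pi_{r+1}<1$, and $E_{n-1}(G)=h_n$.
\end{thm}
\begin{pf}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}(b). The kernel of $Y-\rho^2X$ has dimension at least $n-r$, and on it
\[
x^TX_-x\le x^TYx=\rho^2x^TXx\le\rho^2x^TX_+x .
\]
The min--max principle gives $\pi_{r+1}\le\rho$, that is, $h_{r+1}\le\delta$.

For the upper bound we may assume that $\pi_{r+1}<1$. We show that Algorithm~\ref{alg} can remove the smallest value while keeping the others. Let a passive $F$ have an implicit realization $\cS$ of order $\ell>r$. Suppose that $X,Y\in\cK(\cS)$ are positive definite and that $X^{-1}Y$ has eigenvalues $\pi_1^2,\dots,\pi_\ell^2$. Apply the algorithm with $\rho=\pi_\ell$. Then $k$ is the number of $\pi_i$ that exceed $\pi_\ell$, and $d(F,\hG)\le h_\ell$. We claim that the implicit realization $\cL$ of $\hG$ satisfies the same hypothesis, with $k$ in place of $\ell$.

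Since $[\eta,\eta]\ge0$ on $\cL$, we have $\widehat Y:=I\in\cK(\cL)$. To find a second element, fix $\eta=(z,\dot z,v,w)\in\cL$ and put
\[
\zeta=c^{-2}(Y^{-1}K^Tz,\ Y^{-1}K^T\dot z,\ v,\ w).
\]
Completing the square in \eqref{master} gives
\[
c^2\cW_Y(\xi-\zeta)-c^2\cW_Y(\zeta)+[\eta,\eta]\ge0\qquad\text{for all }\xi\in\cS .
\]
The form $\cW_Y$ is negative definite on some subspace of $\IR^{2\ell+2m}$ of dimension $\ell+m$. That subspace meets $\cS$ only in zero, so it is a complement of $\cS$. We can therefore choose $\xi\in\cS$ with $\cW_Y(\xi-\zeta)\le0$. It follows that
\[
0\le[\eta,\eta]-c^2\cW_Y(\zeta)=\rho^2\cW_{\widehat X}(\eta),\qquad
\widehat X:=\rho^{-2}\big(I-c^{-2}KY^{-1}K^T\big).
\]
Thus $\widehat X\in\cK(\cL)$. The eigenvalues of $c^{-2}KY^{-1}K^T$ are the nonzero eigenvalues of $c^{-2}Y^{-1}K^TK=I-\rho^2Y^{-1}X$, namely $1-\rho^2/\pi_i^2$ for $i\le k$. Hence $\widehat X\succ0$, and $\widehat X^{-1}\widehat Y$ has eigenvalues $\pi_1^2,\dots,\pi_k^2$. This proves the claim.

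Start with $F=G$, $X=X_+$ and $Y=X_-$, and repeat until the order is at most $r$. Each distinct value among $h_{r+1},\dots,h_n$ is used once. The triangle inequality completes the proof.
\end{pf}

The lower bound also applies to nonlinear and time-varying reduced models. Consider a causal map $v\mapsto w$ between locally square integrable signals on $[0,\infty)$. We say that it \emph{has $r$ states} if, for each $\tau$, there is a continuous map $\varphi_\tau:L^2(0,\tau)\to\IR^r$ such that the output after $\tau$ is determined by $\varphi_\tau(v|_{(0,\tau)})$ and the input after $\tau$. The following proof uses the Borsuk--Ulam theorem as in the theory of nonlinear widths \cite{DHM}.

\begin{thm}\label{thm:memory}
Suppose that a causal map with $r$ states satisfies \eqref{energy} for all inputs $v$ and all trajectories $(u,y)$ of $G$ that start from rest. Then $\delta\ge h_{r+1}$.
\end{thm}
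\begin{pf}
Choose a subspace of dimension $r+1$ on which $x^TX_-x\ge\pi_{r+1}^2x^TX_+x$, and an $X_+$-orthonormal basis of it. Let $\varepsilon>0$. By (F2), each basis vector can be reached from rest with $2\int u^Ty\,dt\le1+\varepsilon/(r+1)$. After delaying the inputs, we may use a common final time $\tau$. Extend these inputs to a linear map $x\mapsto u_x$, with outputs $y_x$. The form $2\int_0^\tau u_x^Ty_x\,dt-x^TX_+x$ is nonnegative and has trace at most $\varepsilon$. It is therefore at most $\varepsilon\,x^TX_+x$.

By the Borsuk--Ulam theorem, the subspace contains an $x$ with $x^TX_+x=1$ and $\varphi_\tau(u_x)=\varphi_\tau(-u_x)$. Continue $u_x$ arbitrarily on $(\tau,\tau')$ to obtain a trajectory $(u,y)$ of $G$. Let $v_\pm$ be $\pm u_x$ continued by zero. The outputs for $v_+$ and $v_-$ agree on $(\tau,\tau')$. Apply \eqref{energy} at time $\tau'$ to the input pairs $(u,v_+)$ and $(-u,v_-)$, and add. The reduced outputs cancel, leaving
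\[
-c^2\int_\tau^{\tau'}u^Ty\,dt\le\sigma^2\int_0^\tau u^Ty\,dt .
\]
Taking the supremum over all continuations gives $\pi_{r+1}^2\le x^TX_-x\le\rho^2(1+\varepsilon)$. Now let $\varepsilon\to0$.
\end{pf}

\subsection{Near-optimal models by convex optimization}

The rank condition in Theorem~\ref{thm:main} is not convex, and we do not claim an efficient method for computing $E_r(G)$ exactly. With some additional states, however, a convex problem comes within a factor two of the global optimum.

As in \cite{SMD}, we allow a denominator that is only required to be nonnegative on the imaginary axis. Given $\delta>0$, we seek a real even polynomial $\alpha(s)$ and a real $m\times m$ polynomial matrix $\Pi(s)$, both of degree at most $2r$, such that
\begin{equation}\label{sdp}
\int_0^1\alpha(i\omega)\,d\omega=1,\qquad\alpha(i\omega)\ge0,\qquad
\begin{bmatrix}c^2\alpha(G+G^*)&-\Pi-\alpha G^*\\-\Pi^*-\alpha G&\Pi+\Pi^*\end{bmatrix}(i\omega)\succeq0
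\end{equation}
for all $\omega$ at which $G(i\omega)$ is finite. After multiplication by $|\det(i\omega I-A)|^2$, the last matrix is a Hermitian polynomial in $\omega$. Such a polynomial is positive semidefinite on $\IR$ exactly when it has a positive semidefinite Gram matrix. Thus \eqref{sdp} is a semidefinite feasibility problem with matrices of size $O(mn)$.

\begin{thm}\label{thm:sdp}
Problem \eqref{sdp} is feasible for every finite $\delta\ge E_r(G)$. From any solution, one further linear matrix inequality and Algorithm~\ref{alg} produce a port-Hamiltonian $\hG$ of order at most $2mr$ with $d(G,\hG)\le2\delta$.
\end{thm}
\begin{pf}
Divide the matrix in \eqref{sdp} by $\alpha$, which has only finitely many zeros. By \eqref{q}, the matrix inequality says exactly that $F=\Pi/\alpha$ is accretive on the imaginary axis and that $d(G,F)\le\delta$.

If $\delta\ge E_r(G)$, take a model $G_r$ as in Theorem~\ref{thm:main}(a), with characteristic polynomial $\chi$. Then $\alpha(s)=\chi(s)\chi(-s)$ and $\Pi=\alpha G_r$ solve \eqref{sdp} after normalization.

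Conversely, take any solution and put $F=\Pi/\alpha$. By \eqref{rel}, $F$ is proper. Its entries have a common denominator of degree at most $2r$, so it has a minimal realization $\cS$ of order at most $2mr$. This realization may be unstable. Apply Lemma~\ref{lem:nec} to $F$, with the \emph{full} model $G$ in the role of the passive system. Solving \eqref{joint} gives $X,Y\in\cK(\cS)$ with $Y-\rho^2X\succeq0$. This matrix has size, and hence rank, at most $2mr$. Lemma~\ref{lem:suff} gives a passive $\hG$ of order at most $2mr$ with $d(F,\hG)\le\delta$. Therefore $d(G,\hG)\le2\delta$.
\end{pf}

\section{Interpolatory reduction with interconnection error bounds}\label{sec:int}

\subsection{Projection with a suitably chosen Hamiltonian}

The models of Algorithm~\ref{alg} need not be projections. We now show that restricting to the projections \eqref{proj} costs at most a factor two, and that the bound survives any enlargement of the subspace.

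\begin{thm}\label{thm:proj}
Let $G$ be passive of order $n$, and let $0\le r<n$.
\begin{enumerate}
\item[(a)] Let $X$ and $Y$ be Hamiltonians of a state-space realization of $G$, not necessarily minimal, with $Y-\rho^2X\succeq0$. If $\cV\supseteq Y^{-1}\Ran(Y-\rho^2X)$, then the projection \eqref{proj} with $Q=Y$ satisfies $d(G,G_\cV)\le2\delta$.
\item[(b)] Let $\ell\ge0$ pairs $(s_j,\mathsf b_j)$ with $\re s_j>0$ be given, closed under conjugation. There is a projection \eqref{proj} of order at most $r+\ell$ that satisfies \eqref{interp} for all $j$ and has $d(G,G_\cV)\le2E_r(G)$.
\item[(c)] The positive-real balanced truncation $G_r$ satisfies $d(G,G_r)\le2\sum'_{i>r}h_i$.
\end{enumerate}
\end{thm}
\begin{pf}
(a) Let $\hG$ be the output of Algorithm~\ref{alg}, so that $d(G,\hG)\le\delta$. It suffices to show that the same $\hG$ is within $\delta$ of $G_\cV$. Fix $u\in\IC^m$ and a frequency $\omega$ outside a finite set. Put
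\[
x=V(i\omega I-W^TAV)^{-1}W^TBu,\qquad\xi=(x,\ Ax+Bu,\ u,\ Cx+Du)\in\cS_\IC .
\]
The port variables of $\xi$ are $a=(u,G_\cV(i\omega)u)$. The residual $f=Ax+Bu-i\omega x$ satisfies $V^TYf=0$, so $\cW_Y(\xi)=\ip aa$. Since $\Ran K^T\subseteq Y\cV$, we also have $Kf=0$. Thus \eqref{freq} applies and gives $d(G_\cV,\hG)\le\delta$.

(b) If $E_r(G)$ is finite, take $X$ and $Y$ from Theorem~\ref{thm:main} with $\delta=E_r(G)$. Let $\cV$ be spanned by $Y^{-1}\Ran(Y-\rho^2X)$ and the real and imaginary parts of the vectors $(s_jI-A)^{-1}B\mathsf b_j$. Then $\dim\cV\le r+\ell$, and (a) applies. If $E_r(G)=\infty$, the interpolation vectors alone suffice.

(c) Assume that $\pi_{r+1}<1$. The truncation of order $\ell>r$ has the Hamiltonians $Y=\operatorname{diag}(\pi_1,\dots,\pi_\ell)$ and $X=Y^{-1}$, since it is the projection \eqref{proj} for both $Q=X_-$ and $Q=X_+$. Apply (a) with $\rho=\pi_\ell$ to delete all coordinates $i>r$ with $\pi_i=\pi_\ell$. This changes the model by a distance of at most $2h_\ell$. Start from $\ell=n$ and repeat.
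\end{pf}

\begin{rem}\rm
By Theorem~\ref{thm:net}, applying positive-real balanced truncation to any number of components gives
\[
\frac{\|T-\hT\|_\hinf}{\|T\|_\hinf}\le
\max_j\prod_{i>r_j}\Big(\frac{1+\pi_i(G_j)}{1-\pi_i(G_j)}\Big)^2-1
\]
for every network with a nonzero transfer function $T\in\hinf$. Here $r_j$ is the order retained in $G_j$.
\end{rem}

\subsection{Projection with the physical Hamiltonian}

For uniformly damped systems, the construction of \cite{GPBS} converges geometrically in the distance $d$, provided the subspace contains $\Ran B$. This needs only linear solves. We use coordinates in which $Q=I$.

\begin{thm}\label{thm:krylov}
Let $G(s)=B^T(sI-A)^{-1}B$ with $A=J-R$, $\|A\|_2\le\beta$ and $R\succeq(\beta/\kappa)I\succ0$. Let
\[
\cV=\Ran\,[B,\ (\beta I-A)^{-1}B,\ \dots,\ (\beta I-A)^{-k}B],\qquad\theta=\sqrt{\tfrac{\kappa-1}{\kappa+1}} .
\]
Then the projection \eqref{proj} with $Q=I$ satisfies $d(G,G_\cV)\le\kappa\theta^k$.
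\end{thm}
\begin{pf}
The argument is a variant of C\'ea's lemma. Let $P$ be the orthogonal projector onto $\cV$, and put $x=(i\omega I-A)^{-1}Bu$ and $y=B^Tx$. For a unit vector $f$ we have $|(\beta I\pm A)f|^2=\beta^2+|Af|^2\mp2\beta f^*Rf$. Hence
\[
\Theta=\frac{\beta-i\omega}{\beta+i\omega}\,(\beta I+A)(\beta I-A)^{-1}
\]
has norm at most $\theta$. The rational function of $A$ that defines $I-\Theta^k$ vanishes at $i\omega$. Partial fractions therefore give $x-\Theta^kx\in\cV_\IC$, and so $|(I-P)x|\le\theta^k|x|$.

Let $x_r\in\cV_\IC$ be the reduced state for an input $v$ at the same frequency. Put $w=B^Tx_r$ and $g=x-x_r$. Since $PB=B$, we have $P(i\omega I-A)g=B(u-v)$. Using $g=Pg+(I-P)x$, we obtain
\[
\re(y-w)^*(u-v)=-\re(Pg)^*Ag\ge\frac\beta\kappa|Pg|^2-\beta\theta^k|Pg|\,|x|\ge-\frac{\beta\kappa}4\theta^{2k}|x|^2 .
\]
Also $\re u^*y=x^*Rx\ge(\beta/\kappa)|x|^2$. Thus \eqref{q} holds with $\sigma=\kappa\theta^k/2$, and $\delta\le2\sigma$.
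\end{pf}

By Theorem~\ref{thm:tail}, such systems satisfy $h_i\le\kappa\theta^k$ for $i>m(k+1)$, whatever their dimension.

\section{Examples}\label{sec:ex}

\subsection{A small error that interconnection makes large}

Let $G(s)=1/(s+1)$ and $\hG=(1+\varepsilon)G$ with $\varepsilon>0$. Both systems are port-Hamiltonian, and the relative error is $\varepsilon$ at every frequency. Nevertheless, \eqref{formula} gives $d(G,\hG)=\infty$. With an inductance $\omega_0^{-2}$ in parallel, the transfer functions become
\[
T(s)=\frac{s}{s^2+s+\omega_0^2},\qquad\hT(s)=\frac{(1+\varepsilon)s}{s^2+s+(1+\varepsilon)\omega_0^2}.
\]
As $\omega_0\to\infty$ the two resonances separate, and the relative $\htwo$ error tends to $\sqrt{1+(1+\varepsilon)^2}$.

The same obstruction occurs for every port-Hamiltonian system with $D=0$. For such a system $\re G(i\omega)=O(\omega^{-2})$. By \eqref{rel}, a model at finite distance must then match the first Markov parameter $B^TQB$. For the projection \eqref{proj}, this means $B^TQ(I-VW^T)B=0$, or equivalently $\Ran B\subseteq\cV$. Interpolation at infinity is therefore necessary for accuracy in all passive networks.

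\subsection{An RC circuit attaining the bounds}

Let $G_0(s)=(s+\lambda^2)/(s+1)$ with $\lambda>1$, realized by $A=-1$, $B=D=1$ and $C=\lambda^2-1$. Its Hamiltonians form the interval $[(\lambda-1)^2,(\lambda+1)^2]$. Hence $\pi_1=(\lambda-1)/(\lambda+1)$ and $h_1=\log\lambda$. By \eqref{formula}, the constant $\lambda$ is at distance exactly $h_1$ from $G_0$ at every frequency, so it is optimal at order zero. The only projection of order zero is the constant $1$, which is at distance $2h_1$ from $G_0(0)$. The factors two in Theorem~\ref{thm:proj} therefore cannot be improved.

\section{Conclusions}

We have studied the reduction of port-Hamiltonian systems with the error measured after an arbitrary passive interconnection. The optimal error is determined by the set of Hamiltonians of the original system, and it is bounded above and below in terms of the positive-real characteristic values. Components can thus be reduced once and reused in passive networks of any size with a guaranteed relative error. Structure-preserving interpolatory projection comes within a factor two of the optimum. Efficient computation of the optimum at exactly the prescribed order, and the extension to distributed-parameter components, are not addressed here.

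\begin{thebibliography}{99}\small
\bibitem{BMS} T.~Breiten, R.~Morandin and P.~Schulze. Error bounds for port-Hamiltonian model and controller reduction based on system balancing. arXiv:2012.15266.
\bibitem{BU} T.~Breiten and B.~Unger. Passivity preserving model reduction via spectral factorization. arXiv:2103.13194.
\bibitem{DP} U.~B. Desai and D.~Pal. A transformation approach to stochastic model reduction. \emph{IEEE Trans. Automat. Control}, 29:1097--1100, 1984.
\bibitem{DHM} R.~A. DeVore, R.~Howard and C.~Micchelli. Optimal nonlinear approximation. \emph{Manuscripta Math.}, 63:469--478, 1989.
\bibitem{Enns} D.~F. Enns. Model reduction with balanced realizations: an error bound and a frequency weighted generalization. \emph{Proc. 23rd IEEE Conf. Decision and Control}, 127--132, 1984.
\bibitem{Glover} K.~Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. \emph{Internat. J. Control}, 39:1115--1193, 1984.
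\bibitem{Green} M.~Green. A relative error bound for balanced stochastic truncation. \emph{IEEE Trans. Automat. Control}, 33:961--965, 1988.
\bibitem{GPBS} S.~Gugercin, R.~V. Polyuga, C.~Beattie and A.~van der Schaft. Structure-preserving tangential interpolation for model reduction of port-Hamiltonian systems. \emph{Automatica}, 48:1963--1974, 2012. arXiv:1101.3485.
\bibitem{GO11} C.~Guiver and M.~R. Opmeer. A counter-example to ``Positive realness preserving model reduction with $\mathcal H_\infty$ norm error bounds''. \emph{IEEE Trans. Circuits Syst. I}, 58:1410--1411, 2011.
\bibitem{GO13} C.~Guiver and M.~R. Opmeer. Error bounds in the gap metric for dissipative balanced approximations. \emph{Linear Algebra Appl.}, 439:3659--3698, 2013.
\bibitem{Helton} J.~W. Helton. Non-Euclidean functional analysis and electronics. \emph{Bull. Amer. Math. Soc.}, 7:1--64, 1982.
\bibitem{JBFW} L.~A.~L. Janssen, B.~Besselink, R.~H.~B. Fey and N.~van de Wouw. Modular model reduction of interconnected systems: a robust performance analysis perspective. \emph{Automatica}, 160, 2024.
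\bibitem{KB} D.~Kavrano\u{g}lu and M.~Bettayeb. Characterization of the solution to the optimal $H_\infty$ model reduction problem. \emph{Systems Control Lett.}, 20:99--107, 1993.
\bibitem{KS} K.~Kurokawa and W.~O. Schlosser. Quality factor of switching diodes for digital modulation. \emph{Proc. IEEE}, 58:180--181, 1970.
\bibitem{RS} T.~Reis and T.~Stykel. Stability analysis and model order reduction of coupled systems. \emph{Math. Comput. Model. Dyn. Syst.}, 13:413--436, 2007.
\bibitem{SMD} K.~C. Sou, A.~Megretski and L.~Daniel. A quasi-convex optimization approach to parameterized model order reduction. \emph{IEEE Trans. Comput.-Aided Design}, 27:456--469, 2008.
\bibitem{vdSJ} A.~van der Schaft and D.~Jeltsema. Port-Hamiltonian systems theory: an introductory overview. \emph{Found. Trends Syst. Control}, 1:173--378, 2014.
\bibitem{Willems} J.~C. Willems. Dissipative dynamical systems, Part II: Linear systems with quadratic supply rates. \emph{Arch. Rational Mech. Anal.}, 45:352--393, 1972.
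\bibitem{Yak} V.~A. Yakubovich. A frequency theorem in control theory. \emph{Siberian Math. J.}, 14:265--289, 1973.
\bibitem{Zhang} H.~Zhang, P.~Ge, M.~F. Shakib, A.~Junyent-Ferr\'e, B.~Chaudhuri, L.~Poort, L.~A.~L. Janssen and G.~Scarciotti. Modular model order reduction for inverter-based power systems with stability and accuracy guarantees. arXiv:2610.02477.
\end{thebibliography}

\end{document}
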